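# A short proof of the Khesin–Modin theorem on wave functions with zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khesin and Modin showed that the Madelung transform makes each connected component of the space of wave functions with noncritical zeros a prequantum bundle over a coadjoint orbit. Their proof uses a Moser theorem for Morse–Bott volume forms, followed by a regularity statement for the phase. We give a self-contained proof that needs neither. Transitivity follows from one explicit diffeomorphism and one Moser flow. The flow is radial near the zeros, so it does not change the phase there. We also count the orbits and determine the image of the transform. Three clauses of the original statement must be amended, as we show by examples.

## 1. The theorem

### Notation

Let $M$ be a closed connected oriented $n$-manifold with volume form $\mu$. Noncompact manifolds are treated in §7. Put $\langle\chi,\chi'\rangle=\int\bar\chi\chi'\mu$.

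Let $\Psi$ be the set of $\psi\in C^\infty(M,\mathbb C)$ of norm one that have $0$ as a regular value, with the $C^\infty$ topology. The zero set of $\psi\in\Psi$ is a submanifold of codimension 2. It is co-oriented by $d\psi$, hence oriented. Off the zero set, put
$$\alpha_\psi=\operatorname{Im}(d\psi/\psi)=d\arg\psi .$$

Let $G$ be the identity component of $\mathrm{Diff}(M)\ltimes C^\infty(M,S^1)$. Its elements are pairs $(\varphi,e^{ia})$ with $\varphi\in\mathrm{Diff}_0(M)$ and $a\in C^\infty(M,\mathbb R)$. They act unitarily by
$$\psi\sqrt\mu\longmapsto e^{-ia}\varphi_*(\psi\sqrt\mu).$$
The smooth dual of the Lie algebra $\mathfrak g$ consists of pairs $(\nu,\rho)$ of a 1-form and a function. The pairing with $(v,f)\in\mathfrak g$ is $\int(\nu(v)+f\rho)\mu$. The *Madelung transform* is
$$J(\psi)=\big(\operatorname{Im}\bar\psi\,d\psi,\ |\psi|^2\big).$$
It is equivariant. Indeed, with $\alpha=\nu/\rho$, both the action on $\psi$ and the coadjoint action replace $\rho\mu$ by $\varphi_*(\rho\mu)$ and $\alpha$ by $\varphi_*\alpha-da$.

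Fix a closed oriented submanifold $\gamma$ of codimension 2, possibly empty.

- $\Psi_\gamma$ is the set of $\psi\in\Psi$ with oriented zero set $\gamma$, and $\Psi_{\cup\gamma}=G\cdot\Psi_\gamma$. For unoriented $\gamma$, take the union over its orientations.
- $\mathrm{Dens}_\gamma$ is the set of smooth $\rho\ge0$ with $\int\rho\mu=1$, zero set $\gamma$, and positive definite normal Hessian along $\gamma$. These are the *Morse–Bott densities*. Put $\mathrm{Dens}_{\cup\gamma}=G\cdot\mathrm{Dens}_\gamma$.

By general position, $M\setminus\gamma$ is connected and every loop in $M$ can be pushed off $\gamma$. So $H^1(M;2\pi\mathbb Z)$ is a subgroup of $H^1(M\setminus\gamma;2\pi\mathbb Z)$.

### Statement

**Theorem.**

1. **Orbits.** The connected components of $\Psi$, and hence those of $\Psi_{\cup\gamma}$, are $G$-orbits. The map $J$ sends each component $\mathcal C$ onto a coadjoint orbit $\mathcal O$, and different components onto different orbits.

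2. **Enumeration.** Suppose $\Psi_\gamma\ne\emptyset$. Then $\psi\mapsto[\alpha_\psi]$ identifies the set of components of $\Psi_\gamma$ with a coset of $H^1(M;2\pi\mathbb Z)$. The set
$$\Lambda_\gamma=\{\varphi^*[\alpha_\psi]-[\alpha_\psi]:\ \varphi\in\mathrm{Diff}_0(M)\text{ preserves the oriented }\gamma\}$$
is a subgroup of $H^1(M;2\pi\mathbb Z)$, independent of $\psi\in\Psi_\gamma$. The components of $\Psi_{\cup\gamma}$ are enumerated by $H^1(M;2\pi\mathbb Z)/\Lambda_\gamma$. If $\psi,\psi'\in\Psi_\gamma$ lie in the same one, then $\alpha_{\psi'}-\varphi^*\alpha_\psi$ is smooth and exact on $M$ for some such $\varphi$.

3. **Prequantization.** $J:\mathcal C\to\mathcal O$ is a principal $S^1$-bundle. The form $\lambda_\psi(\chi)=\operatorname{Im}\langle\psi,\chi\rangle$ is a connection whose curvature is the Kirillov–Kostant form. The orbit $\mathcal O$ is identified with an open subset of projective space, and $J$ is a Riemannian submersion from the $L^2$ metric to the Fubini–Study metric. If there are no zeros, $\mathcal O$ is symplectomorphic to $T^*\mathrm{Dens}_\emptyset$ and the metric is the Sasaki–Fisher–Rao metric.

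4. **Densities.** For $\mathcal O\subset J(\Psi_{\cup\gamma})$, the map $(\nu,\rho)\mapsto\rho$ is a locally trivial fibration of $\mathcal O$ onto $\mathrm{Dens}_{\cup\gamma}$.

5. **Image.** A smooth pair $(\nu,\rho)$ lies in $J(\Psi_\gamma)$ if and only if
   - (i) $\rho\in\mathrm{Dens}_\gamma$;
   - (ii) $\alpha=\nu/\rho$ is closed on $M\setminus\gamma$, has periods in $2\pi\mathbb Z$, and has period $2\pi$ on every positive meridian of $\gamma$;
   - (iii) $\operatorname{div}\nu=0$ on $\gamma$, for one (equivalently, every) Riemannian metric.

   The orbits in $J(\Psi_{\cup\gamma})$ are exactly the orbits of these pairs.

6. **Singularity.** For $\psi\in\Psi_\gamma$ we have $d\alpha_\psi=2\pi\delta_\gamma$ as currents. If $\psi,\psi'\in\Psi_\gamma$ have the same modulus, then $\alpha_{\psi'}-\alpha_\psi$ is smooth on $M$.

This is the main theorem of Khesin and Modin [KM, Theorem 1.3], in the detailed form of their Proposition 3.2 and Theorems 3.4 and 3.5. The case $\gamma=\emptyset$ gives their Theorems 2.4 and 2.9.

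The three amendments are condition (iii), the subgroup $\Lambda_\gamma$, and the diffeomorphism $\varphi$ in the last sentence of (2). They are absent from [KM], and §6 shows that the statement is false without them. By Lemma 3 below, (iii) gives a precise meaning to the phrase "pole-like singularity" in [KM, Theorem 1.3].

### Previous work and what is new

Fusca [F] proved that $J$ is a momentum map. Khesin, Misiołek and Modin [KMM] treated nonvanishing functions on simply connected manifolds.

To my knowledge, the only earlier proof with zeros is that of [KM]. Its central step is transitivity, which has three stages.

- An ambient isotopy matches the zero sets.
- The theorem of Volk and Khesin [VK] matches the densities. That theorem is proved from a semi-global Morse–Bott lemma, obtained by linearizing Euler-like vector fields, followed by a local and a global Moser argument.
- One must then know that two wave functions with the same modulus and co-orientation differ by a phase that is smooth across $\gamma$. This is only sketched in [KM].

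**The new proof of transitivity is §2, and it uses none of these three results.** It shows that orbits are open. Throughout, $\psi$ itself serves as the normal coordinate, so no normal form is needed and the phase correction vanishes near the zeros. The proof also provides the local sections needed for the bundle statements.

The sufficiency in (5) is also new. In [KM] the wave function is reconstructed only on $M\setminus\gamma$.

Several ingredients are known, and are reproved here.

- The path method is Moser's [Mo]. The radial integral in Lemma 1 is the Poincaré homotopy operator, also used in [VK].
- For the larger group that allows all multipliers $e^h$ with $h$ complex, transitivity on components is in Chern–Ishida [CI]; see also [CG]. The role of $H^1(M;\mathbb Z)$ for fixed $\gamma$ also appears in [CI].
- The matrix square root in §4 is the usual device for the Morse lemma.
- The constant $c$ in Lemma 3 is the radial residue of Cavalcanti and Gualtieri [CG].

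We use textbook differential topology, and the smoothness of composition, inversion and flows in $\mathrm{Diff}(M)$ [KrM, §43]. We also use the following form of de Rham's theorem.

> **(dR)** On a connected oriented manifold, a compactly supported top-degree form of integral zero is $d\beta$ with $\beta$ compactly supported. For forms supported in a fixed compact set, $\beta$ can be chosen linearly and continuously, with support in a fixed compact set.

The second sentence comes from the usual proof by a partition of unity and integration in cubes.

## 2. Orbits are open

Fix $\psi\in\Psi_\gamma$. By Ehresmann's lemma, $\gamma$ has a neighbourhood $U\cong D\times\gamma$, where $D\subset\mathbb C$ is a disc about $0$, in which
$$\psi(z,w)=z=x+iy .$$
Let $\kappa:M\to[0,1]$ be a cutoff with compact support in $U$, equal to $1$ near $\gamma$. Let $E=x\partial_x+y\partial_y$. Note that $\alpha_\psi(E)=0$.

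**Lemma 1.** *If $m>0$ is smooth and $\sqrt m\,\psi$ has norm one, then $\sqrt m\,\psi\in G\cdot\psi$.*

*Proof.* Put $\varrho=|\psi|^2\mu$. On $U$ write $\varrho=|z|^2p\;dx\wedge dy\wedge dw$, where $p>0$ and $dw$ is a volume form on $\gamma$. Set
$$u(z,w)=\int_0^1s^3\,\big((1-m)p\big)(sz,w)\,ds,\qquad X_0=\frac up\,E .$$
Integrating $\frac d{ds}\big[s^4((1-m)p)(sz,w)\big]$ gives $4u+Eu=(1-m)p$. Therefore, on $U$,
$$d\iota_{X_0}\varrho=(4u+Eu)\,|z|^2\,dx\wedge dy\wedge dw=(1-m)\varrho .$$
Thus $(1-m)\varrho-d\iota_{\kappa X_0}\varrho$ has compact support in $M\setminus\gamma$, and its integral is zero. By (dR) it equals $d\iota_Y\varrho$ for a vector field $Y$ compactly supported in $M\setminus\gamma$.

Put $m_t=1+t(m-1)$, and let $\varphi_t$ be the flow of $v_t=(\kappa X_0+Y)/m_t$. It fixes $\gamma$. We have
$$(\partial_t+L_{v_t})(m_t\varrho)=(m-1)\varrho+d\iota_{\kappa X_0+Y}\varrho=0,$$
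so $\varphi_1^*(m\varrho)=\varrho$. Along the flow, $\arg\psi$ increases by
$$a=\int_0^1\alpha_\psi(v_t)\circ\varphi_t\,dt=\int_0^1\frac{\alpha_\psi(Y)}{m_t}\circ\varphi_t\,dt .$$
This function is smooth on $M$, because $Y$ vanishes near $\gamma$. Comparing moduli and arguments gives
$$\varphi_1^*(\sqrt m\,\psi\sqrt\mu)=e^{ia}\psi\sqrt\mu.\qquad\square$$

**Proposition 2.** *Every $\psi'\in\Psi$ sufficiently $C^1$-close to $\psi$ equals $g(\psi')\cdot\psi$, where $g(\psi')\in G$ depends smoothly on $\psi'$ and $g(\psi)$ is the identity.*

*Proof.* Define
$$\varphi(z,w)=\big(z+\kappa\,(\psi'-\psi),\ w\big)$$
on $U$, and $\varphi=\mathrm{id}$ elsewhere. This map is $C^1$-close to the identity, so it lies in $\mathrm{Diff}_0(M)$.

The function $\psi\circ\varphi=\psi+\kappa(\psi'-\psi)$ equals $\psi'$ where $\kappa=1$. Elsewhere both functions are uniformly close to $\psi$, which is bounded away from zero there. Hence $\psi'=e^h\,(\psi\circ\varphi)$ for a small smooth complex function $h$ that vanishes where $\kappa=1$.

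Define $m>0$ by $m\mu=\varphi_*(e^{2\operatorname{Re}h}\mu)$. Then
$$\psi'\sqrt\mu=e^{i\operatorname{Im}h}\,\varphi^*(\sqrt m\,\psi\sqrt\mu).$$
In particular $\sqrt m\,\psi$ has norm one, and Lemma 1 applies. The objects $\varphi,h,m,u,Y,\varphi_t,a$ depend smoothly on $\psi'$ and are trivial when $\psi'=\psi$. $\square$

**Proof of (1).** The orbits are open by Proposition 2, and connected because $G$ is connected. So they are the components. By equivariance, each maps onto a coadjoint orbit.

If $J(\psi')=J(\psi)$, then $\psi'/\psi$ has modulus one and locally constant argument on the connected set $M\setminus\gamma$. So the fibres of $J|_\Psi$ are the circles $S^1\psi$. Each circle lies in one component, so different components have disjoint images. $\square$

## 3. The prequantum bundle

**Proof of (3).** The component $\mathcal C$ is an open $S^1$-invariant subset of the unit sphere. So $\mathcal C\to\mathcal C/S^1$ is a restriction of the Hopf bundle. A section near $[\psi]$ is given by the condition $\langle\psi,\psi'\rangle>0$.

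We have just seen that $J$ induces an equivariant bijection $\mathcal C/S^1\to\mathcal O$. By Proposition 2, the orbit map $G\to\mathcal C/S^1$ has smooth local sections. So $\mathcal C/S^1$ is the homogeneous space $\mathcal O$ also as a manifold.

The form $\lambda$ is $S^1$-invariant, $\lambda_\psi(i\psi)=1$, and $d\lambda=2\operatorname{Im}\langle\cdot,\cdot\rangle$. An element $\xi=(v,f)\in\mathfrak g$ acts by the skew-Hermitian operator
$$\xi\psi=-v\psi-\tfrac12(\operatorname{div}_\mu v)\psi-if\psi,$$
and $J(\psi)(\xi)=-\operatorname{Im}\langle\psi,\xi\psi\rangle$. Hence
$$J(\psi)([\xi,\eta])=-\operatorname{Im}\langle\psi,(\xi\eta-\eta\xi)\psi\rangle=2\operatorname{Im}\langle\xi\psi,\eta\psi\rangle=d\lambda(\xi\psi,\eta\psi).\tag{A}$$
Differentiating $g(\psi')\cdot\psi=\psi'$ shows that every tangent vector to $\mathcal C$ has the form $\xi\psi$. So (A) says that $d\lambda$ is the pullback of the Kirillov–Kostant form.

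The $L^2$ metric $2\operatorname{Re}\langle\cdot,\cdot\rangle$ is $S^1$-invariant, and $\ker\lambda$ is the orthogonal complement of the fibre. So $J$ is a Riemannian submersion onto the quotient metric, which is by definition the Fubini–Study metric.

If there are no zeros, fix $\psi_0\in\mathcal C$. Then $\mathcal C$ consists of the functions $\sqrt\rho\,e^{i\sigma}\psi_0/|\psi_0|$ with $\rho\in\mathrm{Dens}_\emptyset$ and $\sigma\in C^\infty(M,\mathbb R)$. The pair $(\rho,\ \sigma\bmod\mathbb R)$ identifies $\mathcal O$ with $T^*\mathrm{Dens}_\emptyset$. In these coordinates $\lambda=\int\rho\dot\sigma\,\mu$, so $d\lambda$ is the canonical symplectic form. On $\ker\lambda$ the metric is
$$\tfrac12\int\big(\dot\rho^2/\rho+\rho\,(2\dot\sigma)^2\big)\mu .$$
This is the Sasaki–Fisher–Rao metric of [KM], whose phase variable is $2\sigma$. $\square$

## 4. Components and densities

Both proofs in this section use one observation. If $\psi\in\Psi_\gamma$ and $A$ is a smooth field of real $2\times2$ matrices of positive determinant, then $A\psi$ lies in $\Psi_\gamma$ after normalization. We normalize without further mention.

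**Proof of (2).** Fix $\psi\in\Psi_\gamma$ and let $\psi'\in\Psi_\gamma$. By Hadamard's lemma, $\psi'=a_0z+b_0\bar z$ on $U$, with $a_0,b_0$ smooth. The co-orientations agree, so $|a_0|>|b_0|$ near $\gamma$. Choose $\kappa$ supported where this inequality holds. Put $b=\kappa b_0$ and
$$a=a_0+(1-\kappa)\,b_0\,\bar z/z\ \text{ on }U,\qquad a=\psi'/\psi\ \text{ off }\operatorname{supp}\kappa .$$
Then, on all of $M$,
$$\psi'=a\psi+b\bar\psi,\qquad |a|>|b| .\tag{B}$$
The path $a\psi+tb\bar\psi$ joins $\psi'$ to $a\psi$ in $\Psi_\gamma$. Homotopic maps $a:M\to\mathbb C^*$ give the same component. So $a\mapsto a\psi$ induces a surjection from $[M,\mathbb C^*]=H^1(M;\mathbb Z)$ onto the set of components.

The periods of $\alpha_{\psi'}$ lie in $2\pi\mathbb Z$ and depend continuously on $\psi'$, so they are constant on components. Since $[\alpha_{a\psi}]=[\alpha_\psi]+2\pi[a]$, the surjection is injective. This proves the first assertion.

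An element $(\varphi,e^{if})\in G$ takes a point of $\Psi_\gamma$ into $\Psi_\gamma$ exactly when $\varphi$ preserves the oriented $\gamma$. It then replaces $\alpha$ by $\varphi_*\alpha-df$. Together with (1), this proves the last assertion.

Such a $\varphi$ acts trivially on $H^1(M)$, so it acts on the coset by a translation. These translations form the group $\Lambda_\gamma$. By (1), each component of $\Psi_\gamma$ lies in a single orbit. So the orbits in $\Psi_{\cup\gamma}$ correspond to the points of the coset modulo $\Lambda_\gamma$. $\square$

**Proof of (4).** Choose $\psi\in\Psi_\gamma$ with $J(\psi)\in\mathcal O$, and let $\rho\in\mathrm{Dens}_\gamma$. Regard $z$ as a vector in $\mathbb R^2$. Taylor's formula gives
$$\rho=z^{\mathsf T}S_0z,\qquad S_0(z,w)=\int_0^1(1-s)\,(\mathrm{Hess}_z\rho)(sz,w)\,ds,\tag{C}$$
and $S_0$ is positive definite near $\gamma$. With $\kappa$ supported there, put
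$$S=\kappa S_0+(1-\kappa)\,\rho\,|\psi|^{-2}I .$$
Then $S$ is positive definite on $M$, and $|S^{1/2}\psi|^2=\rho$. The path $((1-t)I+tS^{1/2})\psi$ shows that $S^{1/2}\psi$ lies in the component of $\psi$. By equivariance, $\mathcal O$ projects onto $\mathrm{Dens}_{\cup\gamma}$.

For local triviality, let $\rho\in\mathrm{Dens}_{\cup\gamma}$ be close to $|\psi|^2$. By the implicit function theorem, its minima on the discs $D\times\{w\}$ near their centres form a smooth graph $z=\zeta(w)$. The zero set of $\rho$ lies in this graph. It is closed and has the same dimension and number of components, so it is the whole graph.

Pull $\rho\mu$ back by $(z,w)\mapsto(z+\kappa\zeta(w),w)$, form $S^{1/2}\psi$ with a fixed $\kappa$, and apply Proposition 2. This yields $s(\rho)\in G$, continuous in $\rho$, with $s(\rho)\cdot|\psi|^2=\rho$. Translating the fibre over $|\psi|^2$ by $s(\rho)$ gives a local trivialization. $\square$

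## 5. The image

Let $\rho\in\mathrm{Dens}_\gamma$. Near a point of $\gamma$, take co-oriented coordinates $(z,w)$ with $\gamma=\{z=0\}$, and replace $z$ by $S_0^{1/2}z$, with $S_0$ as in (C). This gives co-oriented coordinates, on the product of a disc and a ball, in which $\rho=|z|^2$. Write $z=x+iy=re^{i\theta}$.

**Lemma 3.** *If $\nu$ is smooth and $\alpha=\nu/\rho$ is closed off $\gamma$, then in these coordinates*
$$\alpha=k\,d\theta+c\,d\log r+dh,$$
*with $k,c$ constant and $h$ smooth. Moreover, $\operatorname{div}\nu=0$ on $\{z=0\}$ if and only if $c=0$.*

*Proof.* Let $X$ be one of the commuting fields $E=r\partial_r$, $R=\partial_\theta$, $\partial_j=\partial/\partial w_j$. Contracting $d\nu=d\rho\wedge\alpha$ with $X$ gives
$$\alpha(X)\,d\rho=(X\rho)\,\alpha-\iota_Xd\nu .$$
The right side is smooth, since $X\rho$ is $2\rho$ or $0$. So $x\,\alpha(X)$ extends smoothly across $\gamma$. It vanishes on $\{x=0,\ y\ne0\}$, hence on $\{x=0\}$. By Hadamard's lemma, $\alpha(X)$ is smooth.

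Closedness gives $X\alpha(X')=X'\alpha(X)$ for any two of these fields. Since $E$ and $R$ vanish on $\gamma$, so do $\partial_j\alpha(E)$ and $\partial_j\alpha(R)$. Thus $\alpha(E)$ and $\alpha(R)$ take constant values $c$ and $k$ on $\gamma$. The function
$$h_0(z,w)=\int_0^1\big(\alpha(E)(sz,w)-c\big)\frac{ds}s$$
is smooth, and $Eh_0=\alpha(E)-c$.

The closed form $\beta=\alpha-k\,d\theta-c\,d\log r-dh_0$ satisfies $\beta(E)=0$. So the smooth functions $\beta(R)$ and $\beta(\partial_j)$ are annihilated by $E$, and hence do not depend on $z$. As $\beta(R)$ vanishes on $\gamma$, it is zero. Therefore $\beta$ is a smooth closed form in $w$ alone, and it is exact.

Finally,
$$\nu=k(x\,dy-y\,dx)+\tfrac c2\,d\rho+\rho\,dh .$$
For any metric, $\operatorname{div}(x\,dy-y\,dx)=x\Delta y-y\Delta x$. So on $\gamma$ we have $\operatorname{div}\nu=\frac c2\Delta\rho$, and $\Delta\rho>0$ there. $\square$

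**Proof of (5).** For $\psi\in\Psi_\gamma$, conditions (i) and (ii) hold because $\alpha_\psi=d\arg\psi$ and $\psi=z$ on $U$. Condition (iii) follows from $\operatorname{div}\nu=\operatorname{Im}(\bar\psi\Delta\psi)$.

Conversely, by (ii) the function $\psi=\sqrt\rho\,\exp(i\int\alpha)$ is single-valued on $M\setminus\gamma$. In Lemma 3 we have $k=1$ by (ii) and $c=0$ by (iii). So near each point of $\gamma$, the function $\psi$ equals $ze^{ih}$ times a constant of modulus one. Thus $\psi$ extends to an element of $\Psi_\gamma$, and $J(\psi)=(\nu,\rho)$. The statement about orbits follows by equivariance. $\square$

**Proof of (6).** On $U$ we have $\alpha_\psi=d\arg z$, which is locally integrable. For any $(n-2)$-form $\eta$, Stokes' theorem gives
$$(d\alpha_\psi)(\eta)=\int_M\alpha_\psi\wedge d\eta=\lim_{\varepsilon\to0}\int_{|z|=\varepsilon}d\arg z\wedge\eta=2\pi\int_\gamma\eta .$$
If $|\psi'|=|\psi|$, then Lemma 3 applies to both forms in the same coordinates, with $k=1$ and $c=0$. So their difference is smooth. $\square$

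This completes the proof of the theorem.

## 6. The amendments are necessary

**Condition (iii).** Theorem 3.5(a) of [KM] asserts that the period conditions suffice. Let $(\nu,\rho)=J(\psi)$ with $\gamma\ne\emptyset$, and consider the smooth pair $(\nu+d\rho,\rho)$. Its 1-form is $\alpha_\psi+d\log\rho$, so it satisfies (i) and (ii). It violates (iii), because $\Delta\rho>0$ on $\gamma$. So its orbit is not in the image of $J$.

This does not affect the application to the Madelung equations. Suppose a smooth family with $\rho\ge0$ solves $\dot\rho+\operatorname{div}\nu=0$ on an open time interval. Then $\dot\rho=0$ wherever $\rho=0$, so (iii) holds automatically.

**The subgroup $\Lambda_\gamma$.** In [KM, §3], the components of $\Psi_{\cup\gamma}$ are enumerated by $H^1(M;2\pi\mathbb Z)$, and $\alpha_{\psi'}-\alpha_\psi$ is said to be exact within a component. On the torus $(\mathbb R/2\pi\mathbb Z)^2$, consider the normalizations of
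$$\psi_t=e^{iy}-\exp\big(\sin x+i\pi t(1-\cos x)\big),\qquad0\le t\le1 .$$
The zeros are $(0,0)$ and $(\pi,2\pi t)$. They are regular, since $\partial_y\psi_t=ie^{iy}$ and $\partial_x\psi_t=\mp e^{iy}$ there. So $\psi_0$ and $\psi_1$ have the same oriented zero set $\gamma$, and lie in one component of $\Psi_{\cup\gamma}$.

On the circle $y=\pi$, the function $-\psi_0$ is positive. The function $-\psi_1$ meets the negative real axis exactly once, transversally, at $x=\pi/2$. So $\alpha_{\psi_1}-\alpha_{\psi_0}$ has period $\pm2\pi$ on this circle, and $\Lambda_\gamma\neq0$.

**Smoothness.** Theorem 3.5(a) of [KM] also asserts that $\alpha_{\psi'}-\alpha_\psi$ is smooth on $M$ within a component. Take $\gamma\neq\emptyset$ and $\psi'$ proportional to $\operatorname{Re}\psi+2i\operatorname{Im}\psi$. It is joined to $\psi$ in $\Psi_\gamma$. But the difference $d\arg(x+2iy)-d\arg(x+iy)$ is unbounded near $\gamma$. The valid smoothness statements are those in (2) and (6).

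There is also a matter of convention. "Orbit" must refer to the identity component $G$. On $M=S^1$, the functions $e^{ikx}$ lie in different components, but in a single orbit of $C^\infty(M,S^1)$.

## 7. Noncompact manifolds

For noncompact $M$, [KM] proposes Schwartz wave functions and diffeomorphisms close to the identity at infinity. With this convention transitivity fails already on $\mathbb R$. Centred Gaussians of different widths are joined by a path of Gaussians, but the only increasing diffeomorphism between their densities is a dilation.

The classification does hold if the condition at infinity is dropped. Let $\gamma$ be compact. Let $G$ consist of all $(\varphi,e^{ia})$ with $a$ real and smooth and $\varphi$ smoothly isotopic to the identity.

The proofs of (5) and (6), and the proof that the fibres of $J$ are circles, are unchanged. Identity (A) holds for compactly supported $\xi,\eta$. We make no claim here about manifold structures, which depend on a choice of function spaces.

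**Proposition 4.** *If $\psi,\psi'\in\Psi_\gamma$ and $[\alpha_\psi]=[\alpha_{\psi'}]$, then $\psi'\in G\cdot\psi$.*

Every class in the coset is attained by multiplying $\psi$ by a map $M\to S^1$. So, as in §4, the orbits in $\Psi_{\cup\gamma}$ and in $J(\Psi_{\cup\gamma})$ are enumerated by $H^1(M;2\pi\mathbb Z)/\Lambda_\gamma$, and each projects onto $\mathrm{Dens}_{\cup\gamma}$.

*Proof.* In (B), $b$ has compact support, and $a$ has a logarithm because its class is zero. Apply the first two paragraphs of the proof of Proposition 2, which do not use the norm, along the path $a\psi+tb\bar\psi$. This gives $\psi'=e^h(\psi\circ\varphi)$. It remains to prove Lemma 1 on $M$.

Suppose first that $m-1$ has compact support in a connected open set that contains $\gamma$ or misses it. Then the proof of Lemma 1 works inside that set, with compact supports. We reduce to this case by the method of Greene and Shiohama [GS].

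Let $\varrho_k$ denote $|\psi|^2\mu$ for even $k$ and $m|\psi|^2\mu$ for odd $k$. Choose an exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ by compact smooth domains, each in the interior of the next, with $\gamma\subset\operatorname{int}K_1$. Take $K_{k+1}$ so that, for each of the finitely many components $C$ of $M\setminus K_k$, the set $C\cap\operatorname{int}K_{k+1}$ is connected and
$$\varrho_k(C)-\varrho_{k+1}(C\setminus K_{k+1})>0 .$$
This is possible because the total masses are finite. Choose $m'>0$ so that $\varrho'=m'|\psi|^2\mu$ equals $\varrho_k$ near each $\partial K_k$, and gives each $C\cap K_{k+1}$ the displayed mass.

By telescoping, $\varrho'$ and $\varrho_k$ give the same mass to each connected chamber $C\cap\operatorname{int}K_{k+2}$. They also agree near its boundary. The same holds for $\varrho'$ and $\varrho_1$ on $\operatorname{int}K_1$, which we count as an odd chamber.

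The chambers of one parity are disjoint and locally finite, and their closures cover $M$. The compactly supported case, applied in all even chambers, takes $\psi$ to $\sqrt{m'}\,\psi$. Applied in all odd chambers, it takes $\sqrt{m'}\,\psi$ to $\sqrt m\,\psi$. $\square$
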